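# Hydrogen Dissociation at Poisoned Surfaces Bounded by a Strict Quantum Transition-State Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an upper bound on the exact quantum sticking probability for dissociative adsorption, with all six degrees of freedom of the molecule coupled. The thermal sticking coefficient is at most $\gamma Q^\ddagger/Q_{\rm gas}$, where $\gamma=1.138\ldots$ and $Q^\ddagger$ is twice the partition function of the closed Feynman paths that touch a dividing surface. The inequality holds at every temperature, and the constant is the best possible. Nonadiabatic coupling can only lower $Q^\ddagger$, so the bound contains the full zero-point energy of the frustrated modes, however slow they are. Variational transition-state theory with quantized vibrations thereby becomes a strict upper bound, up to an explicit factor. We discuss the consequences for tunneling, steering and vibrational enhancement in H$_2$ at sulfur-covered Pd(100).

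---

A catalyst poison works by obstructing the breaking of a molecular bond. The standard example is sulfur on Pd(100), which suppresses the dissociation of H$_2$ by building barriers in the entrance channel of the potential-energy surface (PES) [1,2]. Gross, Wei and Scheffler [3] computed the six-dimensional dynamics of this system and found three effects that raise the sticking above static estimates. Molecules dissociate below the zero-point-corrected barrier, which the authors attributed to the slowness of the frustrated modes. Steering makes the sticking much larger than in the hole model [4]. Vibrational excitation promotes dissociation although the barrier is early. These findings raise the question whether any static property of the PES limits the quantum sticking probability.

In classical mechanics Wigner's transition-state theory (TST) gives such a limit [5]. The limit is lost when the vibrations are quantized [6]. Centroid and ring-polymer theories are often accurate and have been applied to hydrogen on metals [7], but they are not upper bounds, because coherent recrossing can increase the flux [8]. Phase-space constructions describe the quantum transition state near the saddle [9], but do not bound the rate on a general PES. Strict bounds do exist, due to McLafferty and Pechukas and to Pollak [10]. They are built from the positive part of a flux operator and do not have the form of a partition function. Here we prove a strict bound which, to our knowledge, is the first to have Eyring's form.

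We assume the following:

(*i*) The nuclei move on one bounded PES, with $H=-\frac12\hbar^2\nabla^2+V$ in mass-weighted coordinates.

(*ii*) The substrate is rigid, and the lateral coordinates range over one unit cell.

(*iii*) A compact interaction region joins two semi-infinite channels of compact cross section, along which the motion is free. They are the gas phase (height $Z\to\infty$) and the dissociated state (bond length $r\to\infty$). Inaccessible regions are closed by hard walls.

(*iv*) A compact dividing surface $\Sigma$ separates the two channels. It is otherwise arbitrary.

Items (*i*)–(*iii*) are the usual setting of coupled-channel calculations, without the truncation of the basis. As there, the rotational constant is frozen once the molecule counts as dissociated. Item (*ii*) can be relaxed by adding any finite number of confined substrate coordinates. We assume no separability, adiabaticity, harmonicity or smallness of $\hbar$. Nuclear-spin weights are omitted.

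At total energy $E$, let $t$ be the block of the scattering matrix $\mathsf S$ that leads from the gas phase to the dissociated state. Write its singular values as $\sin\theta_n$, with $0\le\theta_n\le\pi/2$. If $S_i$ is the sticking probability of the incident state $i$, we set

$$N(E)=\sum_iS_i(E)=\sum_n\sin^2\theta_n,\qquad \Theta(E)=\sum_n\theta_n .$$

The thermal sticking coefficient at $\beta=1/k_BT$ is

$$\bar S=\frac{\beta}{Q_{\rm gas}}\int N(E)\,e^{-\beta E}\,dE, \tag{1}$$

where $Q_{\rm gas}$ is the gas-phase partition function of the five coordinates other than $Z$. Let $H_\Sigma$ be $H$ with a hard wall on $\Sigma$, and define $Q^\ddagger$ and $N^\ddagger$ by

$$Q^\ddagger(\beta)=2\,{\rm Tr}\big(e^{-\beta H}-e^{-\beta H_\Sigma}\big)=\beta\int N^\ddagger(E)\,e^{-\beta E}\,dE . \tag{2}$$

By the Feynman–Kac formula, $Q^\ddagger/2$ is the weight of the closed imaginary-time paths that touch $\Sigma$. It is an equilibrium path integral with positive weights. The function $N^\ddagger/2$ is Krein's spectral shift, the number of levels that the wall pushes above $E$.

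Our central result is that, for almost every $E$,

$$\Theta(E)\le\frac{\pi}{2}\,N^\ddagger(E). \tag{3}$$

The ratio $\sin^2\theta/\theta$ has its maximum $c=0.7246\ldots$ at $\theta_*=1.1656\ldots$, where $\tan\theta_*=2\theta_*$. Hence $N\le c\,\Theta$, and Eq. (3) gives

$$\boxed{\;N(E)\le\gamma N^\ddagger(E),\qquad \bar S\le\gamma\,\frac{Q^\ddagger}{Q_{\rm gas}},\qquad \gamma=\frac{\pi c}{2}=1.138\ldots\;} \tag{4}$$

The function $\sin^2\theta$ is superadditive on $[0,\pi/2]$, so we also have

$$N(E)\le\sin^2\!\big[\tfrac{\pi}{2}N^\ddagger(E)\big]\qquad\text{if } N^\ddagger(E)\le1 . \tag{5}$$

For smooth $V$ and $\Sigma$ and $\hbar\to0$, each face of the wall removes one quarter of the classical partition function on $\Sigma$ [11]. Equation (4) then becomes Wigner's bound multiplied by $\gamma$. At oblique incidence the paths acquire Bloch phases, which cannot increase $Q^\ddagger$. The thermal bound therefore holds for every Bloch vector, and so for a gas incident from all directions.

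To prove Eq. (3) we raise the wall gradually and show that transmission can be switched off only by displacing levels. Relating transport to level shifts is an idea of Edwards and Thouless [12]. The integration over the coupling constant is that of Birman and Solomyak [13], and the estimate of a rotation by its positive generator is in the spirit of Margolus and Levitin [14].

Let $w$ be the indicator function of the points at distance less than $a$ from $\Sigma$, and let $H_\lambda=H+\lambda w$ with $\lambda\ge0$. Fix an energy $E$ that is neither a channel threshold nor an eigenvalue of $H$. Let $\psi_i$ be the energy-normalized scattering states of $H_\lambda$, incident from either end. The finite matrix $W_{ij}=\langle\psi_i|w|\psi_j\rangle$ is positive semidefinite. The proof has four steps.

*i)* The scattering matrix is analytic in $\lambda$. Indeed, the Lippmann–Schwinger equation expresses it through $(1+\lambda B)^{-1}$, where $B=w(H-E-i0)^{-1}w$ is compact. Thus $\mathsf S$ is meromorphic in $\lambda$, and unitarity excludes poles on the real axis. Apart from isolated values of $\lambda$, the two-potential formula gives

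$$\frac{d\mathsf S}{d\lambda}=-2\pi i\,\mathsf SW . \tag{6}$$

*ii)* The angle $\Theta$ changes at a rate of at most $\pi\,{\rm tr}\,W$. Let $J$ equal $+1$ on the open entrance channels and $-1$ on the open exit channels, and consider the unitary matrix $U=J\mathsf S^\dagger J\mathsf S$. With $t'$ the reverse transmission block, unitarity of $\mathsf S$ gives

$$\tfrac12(U+U^\dagger)=(1-2t^\dagger t)\oplus(1-2t'^\dagger t'),$$

and $t$ and $t'$ have the same nonzero singular values. The eigenphases $\varphi_m\in[-\pi,\pi]$ of $U$ therefore satisfy $\sum_m|\varphi_m|=4\Theta$. From Eq. (6),

$$\frac{dU}{d\lambda}=2\pi i\,(JWJ\,U-UW).$$

An analytic unitary family has analytic eigenvalues and orthonormal eigenvectors $v_m$ [15]. Hence $d\varphi_m/d\lambda=2\pi\langle v_m|JWJ-W|v_m\rangle$. Both $W$ and $JWJ$ are positive semidefinite and have the same trace, so $\sum_m|d\varphi_m/d\lambda|\le4\pi\,{\rm tr}\,W$. This yields

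$$\Big|\frac{d\Theta}{d\lambda}\Big|\le\pi\,{\rm tr}\,W . \tag{7}$$

*iii)* The wall does switch off the transmission. Choose a Lipschitz function $\chi$ that rises from 0 to 1 across $\Sigma$ within the distance $a/2$. Choose a Lipschitz function $0\le\eta\le1$ that equals 1 within that distance and vanishes where $w=0$. The flux of $\psi_i$ through $\Sigma$ is $\hbar\,{\rm Im}\int\psi_i^*\,\nabla\chi\cdot\nabla\psi_i$. Multiplying the Schrödinger equation by $\eta^2\psi_i^*$ and integrating gives

$$\frac{\hbar^2}{2}\|\nabla(\eta\psi_i)\|^2=\frac{\hbar^2}{2}\|\psi_i\nabla\eta\|^2+\int(E-V-\lambda w)\,\eta^2|\psi_i|^2\le C\,W_{ii},$$

with $C$ independent of $\lambda$. By the Schwarz inequality the flux is at most a constant times $W_{ii}$, and so $N\le C'\,{\rm tr}\,W$. If $\int_0^\infty{\rm tr}\,W\,d\lambda$ is finite, then ${\rm tr}\,W$, $N$ and $\Theta$ tend to zero along some sequence $\lambda\to\infty$. Integrating Eq. (7), we find for the original Hamiltonian

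$$\Theta(E)\le\pi\int_0^\infty{\rm tr}\,W\,d\lambda . \tag{8}$$

This holds trivially if the integral is infinite.

*iv)* The right side is an equilibrium quantity. Let $P_\lambda(dE)$ be the spectral measure of $H_\lambda$, and set

$$\nu_a(dE)=\int_0^\infty d\lambda\;{\rm Tr}\,[wP_\lambda(dE)w].$$

The scattering states contribute ${\rm tr}\,W\,dE$ to the trace, and bound states contribute positively. Thus Eq. (8) gives $\nu_a(dE)\ge\Theta(E)\,dE/\pi$.

Now let $\mu$ be the Feynman–Kac measure of $H$ on closed paths $q(\tau)$, and let $\ell=\int_0^\beta w(q(\tau))\,d\tau$. Since $\mu$ is invariant under cyclic shifts of $\tau$,

$$\beta\int e^{-\beta E}\nu_a(dE)=\beta\int_0^\infty d\lambda\,{\rm Tr}\,(we^{-\beta H_\lambda})=\int d\mu\int_0^\infty d\lambda\,\ell e^{-\lambda\ell}=\mu(\ell>0). \tag{9}$$

This is finite because the layer is bounded and $V$ is bounded below. As $a\to0$, the sets $\{\ell>0\}$ decrease to the set of paths that touch $\Sigma$. Equation (9) therefore tends to $Q^\ddagger/2$ for every $\beta$. By the continuity theorem for Laplace transforms, $\nu_a$ converges vaguely to $\frac12N^\ddagger dE$. The lower bound on $\nu_a$ survives the limit, which proves Eq. (3).

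We now turn to the zero-point vibrations. Let $x$ be a straight coordinate in the mass-weighted $(Z,r)$ plane, tilted so that it runs from the gas phase to the dissociated state. Take $\Sigma=\{x=0\}$. Without approximation,

$$H=-\tfrac12\hbar^2\partial_x^2+h(x),$$

where $h(x)$ acts on the other five coordinates. Its ordered eigenvalues $\epsilon_0(x)\le\epsilon_1(x)\le\dots$ are the vibrationally adiabatic curves, which include all zero-point energies. We take them to be continuous. The cross sections have bounded size, so $\sum_n\sup_xe^{-\beta\epsilon_n(x)}$ is finite. The free-energy profile is $F(x)=-k_BT\ln\sum_ne^{-\beta\epsilon_n(x)}$.

Write $Q_1^\ddagger[v]$ for Eq. (2) evaluated for a one-dimensional potential $v(x)$. Then

$$Q^\ddagger\le\sum_nQ_1^\ddagger[\epsilon_n]\le Q_1^\ddagger[F]. \tag{10}$$

The argument is the one behind Simon's "sliced bread" inequality for partition functions [16]. We write ${\rm Tr}(we^{-\beta H_\lambda})$ as the squared Hilbert–Schmidt norm of $e^{-\beta H_\lambda/2}w$ and apply Trotter's formula in $x$ only. This norm cannot increase in a strong limit. The trace is therefore at most the lower limit of ring-polymer integrals over beads $x_j$, with time steps $\tau_j$ that sum to $\beta$. The other five coordinates enter these integrals only through the factor

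$$\Big|{\rm tr}\prod_je^{-\tau_jh(x_j)}\Big|\le\sum_n\prod_je^{-\tau_j\epsilon_n(x_j)}\le\prod_je^{-\tau_jF(x_j)} .$$

The first inequality is Horn's [17]: the trace norm of a product is at most the sum of the products of the ordered singular values. The second is Hölder's. The remaining factors are positive, and dominated convergence turns the bead integrals into one-dimensional path integrals. Inserting these in Eq. (9) and letting $a\to0$ proves Eq. (10).

The first inequality in Eq. (10) is an equality if the eigenvectors of $h(x)$ do not depend on $x$. For given adiabatic curves, nonadiabatic coupling can therefore only lower $Q^\ddagger$.

Equation (10) is easily made explicit. For an even potential the method of images gives $Q_1^\ddagger=2\int\langle x|e^{-\beta H}|{-x}\rangle dx$. For $v=-\frac12\Omega^2x^2$ and $u=\beta\hbar\Omega<\pi$, Mehler's kernel is

$$\langle x|e^{-\beta H}|{-x}\rangle=\Big(\frac{\Omega}{2\pi\hbar\sin u}\Big)^{1/2}\exp\Big[-\frac{\Omega x^2(1+\cos u)}{\hbar\sin u}\Big],$$

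so that $Q_1^\ddagger=1/\cos(u/2)$. Place $x=0$ at the maximum of $F$, and choose $\Omega$ such that $F(x)\ge F(0)-\frac12\Omega^2x^2$ for all $x$. Lowering the potential increases every path weight, and hence

$$\bar S\le\frac{\gamma}{\cos(\beta\hbar\Omega/2)}\,\bar S_{\rm VTST},\qquad \bar S_{\rm VTST}=\frac{e^{-\beta F(0)}}{Q_{\rm gas}},\qquad\beta\hbar\Omega<\pi . \tag{11}$$

Here $\bar S_{\rm VTST}$ is the result of canonical variational TST with exactly quantized transverse modes [6]. Equation (11) restores its bounding property, at the price of one explicit factor.

The same estimate limits the sticking below the zero-point-corrected barrier $\epsilon^\ddagger=\max_x\epsilon_0(x)$. Place $x=0$ at this maximum, and suppose that $\epsilon_0(x)\ge\epsilon^\ddagger-\frac12\Omega_0^2x^2$ for all $x$. Set $\beta=2/\hbar\Omega_0$ and $z=\sup_x\sum_ne^{-\beta[\epsilon_n(x)-\epsilon_0(x)]}$. Then $F\ge\epsilon_0-\beta^{-1}\ln z$, and so $Q^\ddagger\le ze^{-\beta\epsilon^\ddagger}/\cos1$. For $E\le\epsilon^\ddagger-\Delta$ we have $1\le e^{\beta(\epsilon^\ddagger-\Delta-E)}$, and Eq. (4) gives

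$$\int_{-\infty}^{\epsilon^\ddagger-\Delta}\sum_iS_i(E)\,dE\le1.06\,z\,\hbar\Omega_0\,e^{-2\Delta/\hbar\Omega_0}. \tag{12}$$

Equation (12) limits the time-scale effect proposed in Ref. [3]. However suddenly the frustrated modes are switched on, sticking below the fully corrected barrier is confined to an exponential tail on the energy scale of tunneling, $\hbar\Omega_0$. The frequencies of those modes otherwise enter only through the state count $z$. This does not conflict with the computed data of Ref. [3]. A passage time shorter than the vibrational periods means that $\hbar\Omega_0$ is comparable to the vibrational quanta or larger, and then the tail can be as wide as their zero-point energy.

We next show that Eq. (4) cannot be improved in general. One dimension suffices, because separable transverse modes multiply $\int Ne^{-\beta E}dE$ and $Q^\ddagger$ by the same factor. We use units with $H=-\partial_x^2+V$ and $E=k^2$.

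Let $V$ be even and of compact support, with $H\ge0$. Let $\psi$ be the solution that is outgoing on the right, and set $g=-\psi(0)/\psi'(0)$ and $\theta=\arg g\in(0,\pi)$. Matching even and odd solutions gives $N=\sin^2\theta$. The Green function at the origin is $g/2$, and its argument is $\pi$ times the spectral shift [18]. Thus

$$N=\sin^2\theta,\qquad N^\ddagger=2\theta/\pi\qquad(E>0), \tag{13}$$

and both vanish for $E<0$. In particular, Eq. (5) is *exact* for every such barrier, including deep tunneling.

Now fix a bounded barrier $V_0\ge0$ of this kind, with angle $\theta_0(E)$. Define $\Phi(\theta)=c\theta$ for $\theta\le\theta_*$, and $\Phi(\theta)=\sin^2\theta$ otherwise. We claim that there are even potentials $V$, equal to $V_0$ on arbitrarily long intervals around the origin, such that

$$Q^\ddagger[V]\to Q^\ddagger[V_0],\qquad\int Ne^{-\beta E}dE\to\int\Phi(\theta_0)\,e^{-\beta E}dE . \tag{14}$$

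It is known that mirror-symmetric scatterers can enhance tunneling [19]. The following construction optimizes this effect.

*i)* Put a reflector with reflection amplitude $\rho$ far to the right, and its mirror image far to the left. Near the barrier the outgoing solution is then $f+\rho f^*$, where $f$ is the outgoing solution of $V_0$, normalized to $e^{ikx}$. Its Wronskian shows that $\rho\mapsto g(k,\rho)$ is a Möbius map of the unit disk onto the upper half-plane.

If $\theta_0<\theta_*$, map the disk $|\zeta|<1$ conformally onto the sector $0<\arg g<\theta_*$, sending $0$ to $g(k,0)$ with positive derivative. Write this map as $g(k,b_k(\zeta))$, which defines an analytic function with $|b_k|<1$ and $b_k(0)=0$. On the unit circle, $\theta$ takes only the values $0$ and $\theta_*$. Being harmonic, it has mean $\theta_0$. The mean of $\sin^2\theta$ is therefore $(\theta_0/\theta_*)\sin^2\theta_*=c\theta_0$. If $\theta_0\ge\theta_*$, take $b_k=0$. In both cases the mean of $\sin^2\theta$ is $\Phi(\theta_0)$.

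*ii)* Replace $\zeta$ by $(1-\delta)\zeta$, and cut off continuously to a compact subset of $\{k>0:\theta_0<\theta_*\}$. Truncate the Taylor series in $\zeta$, and extend the coefficients to negative $k$ by complex conjugation. Approximate them uniformly by Fourier transforms of real, smooth functions of compact support. The result is a polynomial

$$p(k,\zeta)=\sum_{j=1}^{m}c_j(k)\,\zeta^j,\qquad\sup_{k,\,|\zeta|\le1}|p|<1 .$$

By bounded convergence, each operation changes the thermal integral of the mean of $\sin^2\theta$ by as little as we wish. The mean of $\theta$ remains exactly $\theta_0$, since $p(k,0)=0$.

*iii)* Set $\rho(k)=p(k,e^{2ikL})$. It has the form $\int\phi(x)e^{2ikx}dx$, with $\phi$ real, smooth and compactly supported in $x>L-{\rm const}$. We use the following result (Ref. [20], Theorem 1.1 and Corollary 1.2). The reflection amplitudes of the potentials $y'+y^2$, with real $y\in L^1\cap L^2$, are exactly the transforms of real $\phi\in L^1\cap L^2$ with $\sup|\rho|<1$, and the correspondence is continuous.

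The Marchenko equation determines $y$ to the left of a point from $\phi$ to the left of it, so $y=0$ for $x<L-{\rm const}$. By continuity we may replace $y$ by a smooth function of compact support in that half-line, with an arbitrarily small uniform change of $\rho$. Let $Y$ be its odd extension, and set $V=V_0+Y'+Y^2$. Then $H=(\partial_x-Y)^\dagger(\partial_x-Y)+V_0\ge0$, and Eq. (13) applies. As $L\to\infty$, the Riemann–Lebesgue lemma replaces $e^{2ikL}$ by an average over the circle in both thermal integrals. This proves Eq. (14).

Take for $V_0$ a square barrier of height $V_b$ and half-width $d$. Below its top,

$$\tan\theta_0=\frac{2k\kappa}{V_b\sinh2\kappa d},\qquad\kappa=\sqrt{V_b-E}.$$

For large $V_b$ we have $\theta_0<\theta_*$ at all $E\le V_b/2$. Higher energies contribute $O(e^{-\beta V_b/2})$, which is negligible against a total of at least ${\rm const}\times V_b^{-1/2}e^{-2d\sqrt{V_b}}$. By Eqs. (13) and (14), the ratio $\bar SQ_{\rm gas}/Q^\ddagger$ therefore comes arbitrarily close to $\gamma$. The constant in Eq. (4) is sharp.

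Equation (14) also constrains every competing theory. Any strict bound that is insensitive to the remote parts of the potential must be at least the thermal integral of $\Phi(\theta_0)$. The integrand $c\theta_0$ of Eq. (4) equals $\Phi(\theta_0)$ for $\theta_0\le\theta_*$, and exceeds it by less than 14% for $\theta_*<\theta_0\le\pi/2$. In deep tunneling the bare barrier transmits only $\theta_0^2$, so Eq. (4) has half the tunneling exponent. No such bound can avoid this loss.

The full exponent is recovered when resonances are excluded. Suppose that $N(E)$ is nondecreasing, and write $\sqrt N$ as a superposition of unit steps at energies $E'$ with positive weight $d\sigma(E')$. Minkowski's inequality gives

$$\Big[\beta\int Ne^{-\beta E}dE\Big]^{1/2}\le\int e^{-\beta E'/2}d\sigma(E')=\frac\beta2\int\sqrt N\,e^{-\beta E/2}dE .$$

Since $\sqrt N\le\Theta$, Eq. (3) yields

$$\bar S\le\frac{\pi^2}{4}\,\frac{Q^\ddagger(\beta/2)^2}{Q_{\rm gas}(\beta)} . \tag{15}$$

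For a symmetric barrier in deep tunneling, $N^\ddagger\simeq(2/\pi)\sqrt N$, so the square restores the exponent.

Table I evaluates the bounds for the parabolic barrier. We compare them with the zero-time bound of the type of Ref. [10], the positive eigenvalue of $e^{-\beta H/2}\hat Fe^{-\beta H/2}$, where $\hat F$ is the flux operator. For an even barrier with heat kernel $K(x,x')$, this eigenvalue is $\frac\hbar2(K\,\partial_x\partial_{x'}K)^{1/2}$ at $x=x'=0$. Equation (4) is lower by the factor $1.10\,(u/2)/\sin(u/2)$ at every $u<\pi$. Equation (15) remains finite up to $u=2\pi$, where the exact result also diverges. We have not compared with versions that propagate or smear the flux operator. They can be tighter, but require the spectrum of an operator in the full dimensionality.

**Table I.** Thermal rate for a parabolic barrier, divided by the classical TST rate, with $u=\beta\hbar\Omega$.

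| | formula | $u=0$ | 1 | 2 | 3 | 5 |
|---|---|---|---|---|---|---|
| exact | $(u/2)/\sin(u/2)$ | 1 | 1.04 | 1.19 | 1.50 | 4.18 |
| flux eigenvalue | $\sqrt{\pi/2}\;u/\sin u$ | 1.25 | 1.49 | 2.76 | 26.6 | ∞ |
| Eq. (4) | $\gamma/\cos(u/2)$ | 1.14 | 1.30 | 2.11 | 16.1 | ∞ |
| Eq. (15) | $\pi^2/[4\cos^2(u/4)]$ | 2.47 | 2.63 | 3.20 | 4.61 | 24.8 |

Steering and vibrational enhancement are limited by the same inequality. Let $E_{\rm i}$ be the normal kinetic energy, and let $e_i$ be the internal and lateral energy of state $i$. Equation (4) then reads

$$\sum_ie^{-\beta e_i}\,\beta\int_0^\infty S_i(E_{\rm i})\,e^{-\beta E_{\rm i}}dE_{\rm i}\le\gamma\,Q^\ddagger . \tag{16}$$

The right side is determined by the paths that touch $\Sigma$. Above the crossover region these typically stay within a thermal wavelength of $\Sigma$, and barely sample the long-range forces that steer the molecule. Steering may lift a nonrotating beam far above the hole model, and vibrational coupling may favor excited molecules. All initial states, however, share the single total in Eq. (16).

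As an illustration we evaluate Eq. (11) for H$_2$ at S(2×2)/Pd(100), with $F(0)$ taken in the harmonic approximation at the saddle. Reference [3] gives a barrier of 90 meV and a 5 meV decrease of the H–H zero-point energy. The frustrated modes have zero-point energies $\xi_j=16$, 13, 27 and 27 meV. We assume four equivalent saddle orientations of the labeled nuclei and a cell area $A=30.3$ Å$^2$. With the thermal wavelength $\Lambda$ and a rotational constant of 7.35 meV in the partition function $q_{\rm rot}$,

$$\bar S_{\rm VTST}\simeq\frac{\Lambda^2}{A\,q_{\rm rot}}\;\frac{4\,e^{-\beta\,(85\ {\rm meV})}}{\prod_j2\sinh\beta\xi_j}.$$

This is $7.5\times10^{-5}$ at 300 K and $1.1\times10^{-3}$ at 500 K. Reference [3] does not give $\Omega$. If its barrier width of 0.5 Å is read as the full width at half height of a parabola, then $\hbar\Omega\approx55$ meV. With this value Eq. (11) limits the sticking coefficient to about $1.8\times10^{-4}$ and $1.5\times10^{-3}$.

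These two numbers are estimates, because their inputs are approximate. A strict value requires the path integral (2) on the full PES, which we have not computed. Our results also do not determine individual beam curves, or explain the difference between calculation and experiment reported in Ref. [3].

In conclusion, the exact quantum sticking probability on a fully coupled PES obeys an Eyring inequality with the sharp constant $1.138\ldots$. The transition-state partition function in this inequality is twice the weight of the closed paths that touch the dividing surface. It never exceeds its vibrationally adiabatic value, so sticking below the zero-point-corrected barrier is confined to an exponential tail even for slow modes. Dynamical calculations are still needed to find which incident states dissociate. Their thermal total is limited by an equilibrium property of the barrier region.

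---

[1] K. D. Rendulic, G. Anger, and A. Winkler, Surf. Sci. **208**, 404 (1989).

[2] S. Wilke and M. Scheffler, Phys. Rev. Lett. **76**, 3380 (1996); C. M. Wei, A. Gross, and M. Scheffler, Phys. Rev. B **57**, 15572 (1998).

[3] A. Gross, C.-M. Wei, and M. Scheffler, Surf. Sci. **416**, L1095 (1998); arXiv:cond-mat/9808257.

[4] M. Karikorpi, S. Holloway, N. Henriksen, and J. K. Nørskov, Surf. Sci. **179**, L41 (1987).

[5] E. Wigner, Trans. Faraday Soc. **34**, 29 (1938).

[6] D. G. Truhlar, B. C. Garrett, and S. J. Klippenstein, J. Phys. Chem. **100**, 12771 (1996); J. L. Bao and D. G. Truhlar, Chem. Soc. Rev. **46**, 7548 (2017).

[7] G. A. Voth, D. Chandler, and W. H. Miller, J. Chem. Phys. **91**, 7749 (1989); G. Mills, H. Jónsson, and G. K. Schenter, Surf. Sci. **324**, 305 (1995); L. Zhang, F. Nitz, D. Borodin, A. M. Wodtke, and H. Guo, Precis. Chem. **3**, 319 (2025).

[8] T. J. H. Hele and S. C. Althorpe, J. Chem. Phys. **138**, 084108 (2013); see also arXiv:1307.3020.

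[9] H. Waalkens, R. Schubert, and S. Wiggins, Nonlinearity **21**, R1 (2008); P. Khazaei, arXiv:2606.10266.

[10] F. J. McLafferty and P. Pechukas, Chem. Phys. Lett. **27**, 511 (1974); E. Pollak, J. Chem. Phys. **74**, 6765 (1981); E. Pollak and D. Proselkov, Chem. Phys. **170**, 265 (1993).

[11] H. P. McKean and I. M. Singer, J. Differential Geom. **1**, 43 (1967).

[12] J. T. Edwards and D. J. Thouless, J. Phys. C **5**, 807 (1972).

[13] M. Sh. Birman and M. Z. Solomyak, J. Soviet Math. **3**, 408 (1975).

[14] N. Margolus and L. B. Levitin, Physica D **120**, 188 (1998).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Chap. II.

[16] B. Simon, J. Funct. Anal. **53**, 84 (1983).

[17] A. Horn, Proc. Natl. Acad. Sci. USA **36**, 374 (1950).

[18] F. Gesztesy and B. Simon, Acta Math. **176**, 49 (1996).

[19] R. S. Whitney, P. Marconcini, and M. Macucci, Phys. Rev. Lett. **102**, 186802 (2009).

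[20] C. Frayer, R. O. Hryniv, Ya. V. Mykytyuk, and P. A. Perry, Inverse Problems **25**, 115007 (2009); arXiv:0910.0636.
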